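# Completeness implies invariant universality, and ω-stable theories realize all analytic equivalence relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedman and Motto Ros proved that every analytic quasi-order is Borel bireducible with embeddability on the countable graphs satisfying some $\mathcal L_{\omega_1\omega}$-sentence. We strengthen this in two directions. First, graph embeddability can be replaced by *any* complete analytic quasi-order, and isomorphism by any equivalence subrelation that is Borel or is Borel reducible to an orbit equivalence relation. This settles a question of Camerlo, Marcone and Motto Ros for all such pairs. Second, every analytic equivalence relation is classwise Borel isomorphic to bi-embeddability on the countable models of a *complete ω-stable first-order* theory of graphs. We also determine exactly which quasi-orders arise as embeddability for such theories.

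## 1. Introduction

A *reduction* of $R$ to $S$ is a map $h$ with $xRx'\iff h(x)Sh(x')$. An analytic quasi-order is *complete* if every analytic quasi-order Borel reduces to it. Complete analytic equivalence relations are defined in the same way. Quasi-orders $R,S$ are *classwise Borel isomorphic* if there are Borel reductions in both directions that induce mutually inverse bijections between the quotients by $R\cap R^{-1}$ and $S\cap S^{-1}$. All spaces are standard Borel. A graph embedding is an isomorphism onto an induced subgraph.

### Previous results

Louveau and Rosendal [LR] proved that embeddability of countable graphs is complete. Friedman and Motto Ros [FM] showed that every analytic quasi-order is classwise Borel isomorphic to embeddability on the graphs satisfying some $\mathcal L_{\omega_1\omega}$-sentence, with smooth isomorphism relation. Motto Ros [M] showed that the complexity of the isomorphism relation can be prescribed almost arbitrarily. His classes are also defined by infinitary sentences.

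Camerlo, Marcone and Motto Ros [CMM] isolated the following notion. Let $S$ be an analytic quasi-order and $E\subseteq S$ an analytic equivalence relation. The pair $(S,E)$ is *invariantly universal* if every analytic quasi-order is Borel bireducible with the restriction of $S$ to some $E$-invariant Borel set.

Their Theorem 4.2 gives a sufficient condition when $E$ is Borel reducible to an orbit equivalence relation. It requires a reduction that sends distinct points to $E$-inequivalent points and along which the stabilizers vary in a Borel way. These requirements have been checked case by case: for metric spaces, compacta, Banach spaces and other classes in [CMM], for groups in [CM], and for quandles and fields in [BCM]. Invariant universality of particular relations is also considered in the recent preprint [A].

Question 6.3 of [CMM] asks for a natural pair $(S,E)$ that is not invariantly universal although $S$ is complete. An artificial example is given there. The question is repeated in [BCM], which records as an empirical trend that complete embeddability relations turn out to be invariantly universal.

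### New results

An *orbit equivalence relation* is one induced by a Borel action of a Polish group.

**Theorem A.** *Let $S$ be a complete analytic quasi-order on $Y$. Let $E\subseteq S$ be an equivalence relation that is Borel, or is Borel reducible to an orbit equivalence relation. For every analytic quasi-order $R$ on $X$ there are an $E$-invariant Borel set $B\subseteq Y$ and Borel maps $h:X\to B$ and $r:B\to X$ such that $r\circ h=\mathrm{id}_X$ and, for all $y,y'\in B$,*
$$ySy'\iff r(y)\,R\,r(y'),\qquad yEy'\iff r(y)=r(y').$$
*In particular, $(S,E)$ is invariantly universal. If $X=2^\omega$ and $Y$ is Polish, then $h$ can be chosen continuous.*

*The same holds with "equivalence relation" in place of "quasi-order" for both $S$ and $R$.*

So the additional requirements in [CMM, Theorem 4.2] can always be met. By the López-Escobar theorem [K, 16.8], we obtain the following.

**Corollary 1.1.** *Let $S$ be an analytic quasi-order containing isomorphism on the countable models of an $\mathcal L_{\omega_1\omega}$-sentence $\psi$. The following are equivalent.*

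1. *$S$ is complete.*
2. *Every analytic quasi-order is classwise Borel isomorphic to the restriction of $S$ to the models of $\psi\wedge\varphi$, for some $\varphi\in\mathcal L_{\omega_1\omega}$.*

This applies, with no further construction, to the following relations, all known to be complete:

- embeddability [CT] and pure embeddability [PS] of countable torsion-free abelian groups;
- the epimorphism relation on countable groups [GLNP];
- elementary embeddability of countable graphs [R], which answers the second part of [FM, Question 7] positively.

The hypothesis on $E$ cannot be weakened in ZFC to "$E$ is analytic with Borel classes". That version of Theorem A is independent of ZFC (Proposition 3.2).

The second theorem removes the infinitary logic. Write $\mathrm{Mod}(T)$ for the space of models of $T$ with universe $\omega$. A complete theory in a countable language is *small* if it has countably many types over the empty set.

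**Theorem B.** *For an analytic quasi-order $R$ on a nonempty space, the following are equivalent.*

1. *$R$ has a least element and a greatest element.*
2. *$R$ is classwise Borel isomorphic to embeddability on $\mathrm{Mod}(T)$ for some complete small theory $T$.*
3. *The same holds for some complete ω-stable first-order theory $T$ of graphs such that isomorphism on $\mathrm{Mod}(T)$ is smooth.*

**Corollary 1.2.** *Every analytic equivalence relation $F$ on a nonempty space $X$ is classwise Borel isomorphic to bi-embeddability on $\mathrm{Mod}(T)$, for some complete ω-stable theory $T$ of graphs with smooth isomorphism relation.*

*Proof.* If $F$ has one class, apply Theorem B to $F$. Otherwise take distinct classes $A_0,A_1$ and apply it to the quasi-order $R=F\cup(A_0\times X)\cup(X\times A_1)$, for which $R\cap R^{-1}=F$. ∎

For example, some complete ω-stable theory has exactly $\aleph_1$, but not perfectly many, countable models up to bi-embeddability. Up to isomorphism this is impossible [SHM].

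For quasi-orders, some restriction is needed even if we allow all first-order theories and ask only for bireducibility. Suppose that embeddability on $\mathrm{Mod}(T)$ is symmetric. If two models $M,N$ have the same existential theory, then $M$ embeds in a countable elementary extension of $N$, which embeds in $N$ by symmetry. So embeddability is equality of existential theories, and is smooth. Hence $E_0$, viewed as a quasi-order, is never realized.

Sections 2–3 prove Theorem A. Sections 4–5 prove Theorem B and are independent of them. Standard descriptive set theory is quoted from [K].

## 2. Two ways to improve a reduction

### Moving into a nonmeagre set

**Lemma 2.1.** *For every analytic quasi-order $R$ on $2^\omega$ there is an analytic quasi-order $R^*$ on $\mathbb Z^\omega$, symmetric if $R$ is, with the following property. For every nonmeagre Borel $D\subseteq\mathbb Z^\omega$ there is a continuous injective reduction $\pi:2^\omega\to D$ of $R$ to $R^*$.*

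*Proof.* Let $\Sigma$ be the set of nonempty finite binary strings. Partition $\omega$ into infinite sets $I_s$ for $s\in\Sigma$. Let $H$ be the Borel subgroup of those $z\in\mathbb Z^\omega$ whose support meets every $I_s$ in a finite set. Define a Borel homomorphism
$$\sigma:H\to\mathbb Z^\Sigma,\qquad \sigma(z)(s)=\sum_{i\in I_s}z(i).$$

For $x\in2^\omega$, let $b_x\in\mathbb Z^\Sigma$ be the indicator function of $\{x|n:n\ge1\}$. Let $M$ be the set of finite sums of elements $b_y-b_x$ with $xRy$. It is an analytic monoid, and a group if $R$ is symmetric. Define
$$zR^*z'\iff z'-z\in\sigma^{-1}(M).$$

We claim that
$$b_y-b_x\in M\iff xRy. \tag{1}$$
One direction is immediate. For the other, fix $x$. The vectors $b_u$ are linearly independent. So there is a homomorphism $\phi$ from the group they generate to $\mathbb Z$ with $\phi(b_u)=1$ if $xRu$, and $\phi(b_u)=0$ otherwise. By transitivity of $R$, $\phi\ge0$ on $M$. If $b_y-b_x\in M$, then $\phi(b_y)\ge\phi(b_x)=1$, so $xRy$.

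Given $D$, choose $c_0\in\mathbb Z^{<\omega}$ and dense open sets $W_1,W_2,\dots$ with $[c_0]\cap\bigcap_nW_n\subseteq D$. Let $\delta_i$ be the $i$-th unit vector. We construct strings $c_0\subset c_1\subset\cdots$ and, for $s\in2^n$ with $n\geq 1$, numbers $i_s\in I_s$ with $|c_{n-1}|\le i_s<|c_n|$. We require that the strings
$$p_s=c_n+\sum_{\emptyset\ne t\subseteq s}\delta_{i_t}\qquad(s\in2^n),$$
of length $|c_n|$, satisfy $[p_s]\subseteq W_n$.

At stage $n$, first choose the numbers $i_s\ge|c_{n-1}|$, and extend $c_{n-1}$ by zeros past all of them. Then treat the finitely many $s\in 2^n$ in turn. Appending a string to the current $c_n$ appends the same string to every $p_s$. Since $W_n$ is dense and open, we can meet each requirement while preserving the earlier ones.

Put $c=\bigcup_nc_n$ and $\pi(x)=c+\sum_{n\ge1}\delta_{i_{x|n}}$. Then $\pi(x)$ extends every $p_{x|n}$, so $\pi$ is continuous and takes values in $D$. Moreover $\pi(y)-\pi(x)\in H$ and $\sigma(\pi(y)-\pi(x))=b_y-b_x$. Thus $\pi$ is injective, and it is a reduction by (1). ∎

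### Avoiding a Borel subrelation

Let $\mathcal P$ be the Polish space of continuous maps $2^\omega\to2^\omega$. We need a parametrized form of Mycielski's theorem [K, 19.1].

**Lemma 2.2.** *Let $A\subseteq2^\omega\times(2^\omega)^2$ be Borel. There is a Borel map $\Phi:2^\omega\to\mathcal P$ such that, for every $e$:*

- *$\Phi(e)$ is injective and has nowhere dense range;*
- *if $A_e$ is meagre, then $(\Phi(e)(x),\Phi(e)(y))\notin A_e$ whenever $x\ne y$.*

*Proof.* Call a family $(O_e)_{e\in 2^\omega}$ of open subsets of $(2^\omega)^2$ *measurable* if $\{e:N\subseteq O_e\}$ is Borel for each clopen $N$. Measurable families are closed under countable unions, by compactness of $N$. They are closed under taking exteriors, because $N$ misses $O_e$ exactly when no nonempty clopen subset of $N$ is contained in $O_e$.

Consider the sets $A$ for which there are measurable families $(O_e)$ and $(W^n_e)$, $n\in\omega$, such that every $W_e^n$ is dense and $A_e$ agrees with $O_e$ on $\bigcap_nW^n_e$. This class contains the clopen rectangles and is closed under countable unions. It is closed under complements: replace $O_e$ by its exterior $O'_e$, and add $O_e\cup O'_e$ to the dense open sets. So it contains all Borel sets. Fix such families for our $A$. If $A_e$ is meagre, then $O_e=\emptyset$, so $A_e$ misses $\bigcap_nW^n_e$.

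For each $e$, choose binary strings $t_s$, level by level in $s\in2^{<\omega}$, so that $t_{s0}\supseteq t_s00$, $t_{s1}\supseteq t_s11$, and
$$[t_s]\times[t_{s'}]\subseteq W^0_e\cap\dots\cap W^n_e\quad\text{for distinct }s,s'\in2^n.$$
This is possible by density. At each level take the first suitable finite family in a fixed enumeration, so that the choices are Borel in $e$. Put $\Phi(e)(x)=\bigcup_nt_{x|n}$. The range misses every $[t_s01]$ and is therefore nowhere dense. The other requirements hold by construction. ∎

The next proof is a diagonal argument, in the spirit of Myhill's use of the recursion theorem for creative sets.

**Proposition 2.3.** *Let $S$ be a complete analytic quasi-order and let $F\subseteq S$ be any Borel relation. Every analytic quasi-order $R$ on $2^\omega$ has a Borel reduction $h$ to $S$ such that $(h(x),h(y))\notin F$ whenever $x\ne y$. The same holds for equivalence relations.*

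*Proof.* Let $U\subseteq2^\omega\times(2^\omega\times\mathcal P)$ be an analytic set whose sections $U_e$ include all analytic subsets of $2^\omega\times\mathcal P$. On $2^\omega\times2^\omega$, let $R^\dagger$ be the reflexive and transitive closure of
$$\big\{\big((e,\pi(x)),(e,\pi(y))\big):(e,e,\pi)\in U,\ xRy\big\}.$$
This is an analytic quasi-order, symmetric if $R$ is. By completeness there is a Borel reduction $f$ of $R^\dagger$ to $S$.

Apply Lemma 2.2 to the Borel set
$$A=\{(e,u,v):(f(e,u),f(e,v))\in F\}$$
to obtain $\Phi$. Choose $e$ such that $U_e$ is the graph of $\Phi$. Then $\pi=\Phi(e)$ is the only map with $(e,e,\pi)\in U$. The generating pairs of $R^\dagger$ preserve the first coordinate, and $\pi$ is injective. Therefore
$$(e,u)R^\dagger(e,v)\iff u=v\ \text{ or }\ (u,v)=(\pi(x),\pi(y))\text{ for some }xRy. \tag{2}$$
So $h(x)=f(e,\pi(x))$ reduces $R$ to $S$.

Since $F\subseteq S$, (2) also shows that $A_e$ is contained in the union of the diagonal and $\operatorname{ran}(\pi)^2$. Hence $A_e$ is meagre. By the choice of $\Phi$, we have $(\pi(x),\pi(y))\notin A_e$ for $x\ne y$, as required. ∎

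## 3. Proof of Theorem A

Call an analytic equivalence relation $E$ on $Y$ *generically Borel* if, for every nonempty Polish space $Z$ and every Borel $f:Z\to Y$, there is a nonmeagre Borel $D\subseteq Z$ such that
$$\{(z,y)\in D\times Y:f(z)Ey\}$$
is Borel. Borel equivalence relations are generically Borel, and the property passes downward under Borel reducibility.

The following lemma is essentially known; compare [M, §2]. The selector argument is that of [CMM, §4].

**Lemma 3.1.** *Orbit equivalence relations are generically Borel.*

*Proof.* Let the Polish group $G$ act on $Y$, and let $f:Z\to Y$ be Borel. The stabilizer $G_z$ of $f(z)$ is closed [K, 9.17]. For open $O\subseteq G$, the set $\{z:G_z\cap O\ne\emptyset\}$ is analytic and so has the Baire property. Thus $z\mapsto G_z$ is a Baire measurable map into the Effros Borel space. It is therefore Borel on a dense $G_\delta$ set $D$ [K, 8.38].

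Let $d$ be a Borel map choosing a point from each nonempty closed subset of $G$ [K, 12.13]. The set $\{(z,g)\in D\times G:d(gG_z)=g\}$ is Borel. The map $(z,g)\mapsto(z,g\cdot f(z))$ is injective on it, with image $\{(z,y)\in D\times Y:y\in G\cdot f(z)\}$. This image is Borel by the Lusin–Souslin theorem [K, 15.1]. ∎

*Proof of Theorem A.* We prove the theorem for every generically Borel $E\subseteq S$. The argument is the same for quasi-orders and for equivalence relations.

We may assume that $X=2^\omega$. Otherwise, identify $X$ with a Borel subset of $2^\omega$, extend $R$ by equality, and at the end replace $B$ by $r^{-1}(X)$.

*Step 1.* Let $S_0$ be a Borel isomorphic copy of $S$ on $2^\omega$. Form $S_0^*$ as in Lemma 2.1, and let $f$ be a Borel reduction of $S_0^*$ to $S$. Take a nonmeagre Borel set $D$ witnessing generic Borelness for $f$. Lemma 2.1 gives a continuous reduction $\pi:2^\omega\to D$ of $S_0$ to $S_0^*$. Then $f_0=f\circ\pi$ reduces $S_0$ to $S$, and $\{(u,y):f_0(u)Ey\}$ is Borel.

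*Step 2.* The relation $F=\{(u,v):f_0(u)Ef_0(v)\}$ is Borel and is contained in $S_0$. Proposition 2.3 gives a Borel reduction $h_0$ of $R$ to $S_0$ that sends distinct points to $F$-inequivalent points. Put $h=f_0\circ h_0$.

*Step 3.* The set $\{(x,y):h(x)Ey\}$ is Borel by Step 1. Its projection to $Y$ is injective by Step 2. By Lusin–Souslin, the image $B$ is Borel, and so is the map $r$ sending $y\in B$ to the unique $x$ with $h(x)Ey$.

Clearly $B$ is $E$-invariant, $r\circ h=\mathrm{id}$, and $yEy'\iff r(y)=r(y')$ on $B$. Since $E$ is symmetric and contained in $S$,
$$ySy'\iff h(r(y))\,S\,h(r(y'))\iff r(y)\,R\,r(y').$$

*Continuity.* Suppose that $Y$ is Polish. Apply what we have proved to $R^*$, obtaining $B^*,h^*,r^*$. The map $h^*$ is continuous on a dense $G_\delta$ set. Let $\pi$ be a reduction of $R$ into that set, as in Lemma 2.1. Take $h=h^*\circ\pi$, $B=(r^*)^{-1}(\operatorname{ran}\pi)$ and $r=\pi^{-1}\circ r^*$. ∎

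### The limits of Theorem A

Every $E$ in Theorem A has Borel classes. The next proposition shows that this property alone does not suffice in ZFC. It adapts ideas from work on Borel canonization [C, D] and from the counterexample in [CMM, §1].

**Proposition 3.2.**

1. *Under $\mathrm{MA}_{\aleph_1}$, Theorem A holds for every analytic equivalence relation $E\subseteq S$ with Borel classes.*
2. *If $V=L$, there are a complete analytic quasi-order $S$ and an analytic equivalence relation $E\subseteq S$ with Borel classes such that $(S,E)$ is not invariantly universal.*

*Proof.* (1) We show that $E$ is generically Borel. Given $f:Z\to Y$, put $Q=\{(z,y):f(z)Ey\}$. By the boundedness theorem, the complement of $Q$ is a union of Borel sets $C_\alpha$, $\alpha<\omega_1$, such that each of its analytic subsets lies in some $C_\alpha$. The sections $Q_z$ are Borel, so the $\boldsymbol\Pi^1_2$ sets
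$$D_\alpha=\{z:\forall y\ (z,y)\in Q\cup C_\alpha\}$$
cover $Z$. Under $\mathrm{MA}_{\aleph_1}$, unions of $\aleph_1$ meagre sets are meagre and $\boldsymbol\Pi^1_2$ sets have the Baire property. So some $D_\alpha$ contains a nonmeagre Borel set $D$. Then $Q\cap(D\times Y)=(D\times Y)\setminus C_\alpha$ is Borel.

(2) Let $\mathrm{WO}\subseteq2^\omega$ be the set of codes of well-orders. Consider the coanalytic relation "$u\in \mathrm{WO}$ codes an ordinal $\alpha$ with $x\in L_\alpha$". By $V=L$ and Kondô's theorem, it contains the coanalytic graph $C$ of a total function $x\mapsto u$ on $2^\omega$. Let $A=(2^\omega)^2\setminus C$, and fix $u_0\notin\mathrm{WO}$ and a complete $S_0$ on $2^\omega$.

Let $(x,u)S(x',u')$ if the two pairs are equal, or if both lie in $A$ and $xS_0x'$. Define $E$ in the same way, with equality in place of $S_0$. Each $E$-class is a point or a vertical line minus a point, so it is Borel. The map $x\mapsto(x,u_0)$ shows that $S$ is complete.

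Suppose that $B$ is Borel and $E$-invariant, and that $S|B$ is Borel bireducible with $(\mathbb R,\le)$. Then any two points of $B$ are comparable, so $B\subseteq A$. Hence $B=A\cap(P\times2^\omega)$ for the uncountable Borel set $P=\{x:(x,u_0)\in B\}$. It follows that $C\cap(P\times2^\omega)$ is Borel. Its second projection is an analytic subset of $\mathrm{WO}$, so it is bounded. Thus $P\subseteq L_\alpha$ for some countable $\alpha$, a contradiction. ∎

## 4. Coding a quasi-order by dimensions

We turn to Theorem B. Fix an analytic quasi-order $R$ on $2^\omega$ with a least element $\bot$ and a greatest element $\top$.

Our theory will have countably many definable sets, each containing a definable element for every natural number. A model codes a real by which of these sets have further elements. We cannot exclude models that have further elements in too many or too few of the sets. We arrange instead that these models represent $\top$ and $\bot$.

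### A normal form

The following is the normal form of [LR, Theorem 2.4], with the extra property (N4). Sequences of integers are added and compared coordinatewise.

**Lemma 4.1.** *There are reflexive relations $\preceq_s$ on $2^n$, for $n\in\omega$ and $s\in\omega^n$, such that:*

- **(N1)** *If $u\preceq_sv$, then $u|k\preceq_{s|k}v|k$ for $k\le n$, and $u\preceq_tv$ for $t\ge s$.*
- **(N2)** *If $u\preceq_sv\preceq_tv'$, then $u\preceq_{s+t}v'$.*
- **(N3)** *$xRy$ holds if and only if some $\beta\in\omega^\omega$ satisfies $x|n\preceq_{\beta|n}y|n$ for all $n$. We call such a $\beta$ a witness.*
- **(N4)** *Let $n\ge1$. If $s(0)\ge1$, then $u\preceq_s\top|n$ for all $u$. If $s(0)\ge n$, then $u\preceq_sv$ for all $u,v$.*

*Proof.* Take a tree $\mathcal T$ on $2\times2\times\omega$ that projects to $R$. Add all triples $(u,\top|n,0^n)$ and all triples $(u,v,t)$ with $t(0)\ge|t|$. The first addition projects into $R$ and the second is well-founded, so the projection is unchanged.

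For $n\ge1$, let $u\preceq_sv$ if there are $k\le s(0)$, strings $u=u_0,\dots,u_k=v$, and $t_i\le s$ such that $(u_i,u_{i+1},t_i)\in\mathcal T$ for all $i<k$. For $n=0$ take equality.

Reflexivity, (N1), (N2), (N4) and the forward direction of (N3) are immediate. For the converse in (N3), note that for each $n\ge1$ there are only finitely many choices of $k,(u_i),(t_i)$ showing $x|n\preceq_{\beta|n}y|n$. Such choices restrict to shorter lengths. König's lemma gives a finite $R$-chain from $x$ to $y$, so $xRy$. ∎

### Frames and labels

A *frame* is a family $\mathbf V=(V^e_i)_{i\in\omega,\,e<3}$ of pairwise disjoint countable sets, each containing a distinguished copy of $\omega$. Elements outside that copy are called *infinite*, and count as larger than every natural number.

A *move at level $i$* is a triple $(a^0,a^1,w)\in V_i^0\times V_i^1\times V_i^2$. A *node of length $m$* is a sequence $p=(a_i^0,a_i^1,w_i)_{i<m}$ whose $i$-th term is a move at level $i$.

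For such a node, let $j=j(p)$ be the largest $j\le m$ such that
$$w_i<m\quad\text{and}\quad\min(a_i^0,a_i^1)<m\qquad\text{for all }i<j.$$
In particular $w|j=(w_0,\dots,w_{j-1})\in\omega^j$. Call $v\in2^j$ *admissible for $p$* if
$$v=\bot|j\qquad\text{or}\qquad a_i^{v(i)}\ge m\text{ for all }i<j.$$
The set of *labels* of $p$ is
$$L(p)=\{u\in2^m: u|j\preceq_{w|j}v\text{ for some }v\text{ admissible for }p\}.$$
Note that $L(p)$ is unchanged when every entry $\ge m$ of $p$ is replaced by $m$.

There are three kinds of frames. We assign to each frame a real $\theta(\mathbf V)$.

- $\mathbf V$ is *overfull* if, for some $i$, either $V_i^2\ne\omega$, or both $V_i^0\ne\omega$ and $V_i^1\ne\omega$. Put $\theta(\mathbf V)=\top$.
- $\mathbf V$ is *deficient* if it is not overfull and $V_i^0=\omega$, $V_i^1=\omega$ for some $i$. Put $\theta(\mathbf V)=\bot$.
- Otherwise $\mathbf V$ is *exact*. Let $\theta(\mathbf V)$ be the unique $x$ with $V_i^{x(i)}\ne\omega$ for all $i$.

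In an exact frame with $\theta(\mathbf V)=x$, call a move at level $i$ *faithful* if its entry $a^{x(i)}$ is infinite. In a deficient frame, call every move faithful. In both cases, if all moves of $p$ are faithful, then $\theta(\mathbf V)|j(p)$ is admissible for $p$.

**Lemma 4.2.** *If $\top\,R\,\theta(\mathbf V)$, there are infinite sets $K_i$ of moves at level $i$ such that $L(p)=2^m$ for all $m$ and all $p\in\prod_{i<m}K_i$.*

*Proof.* Suppose that $\mathbf V$ is overfull at the index $i_0$. Require that the move at level $i_0$ have $w$ infinite or both $a^0,a^1$ infinite. Require also that $w_0\ge i_0$. This leaves infinitely many moves at each level. Every resulting node has $j(p)\le i_0$. Since $\bot|j(p)$ is admissible, the second part of (N4) gives $L(p)=2^m$. (The case $j(p)=0$ is trivial.)

If $\mathbf V$ is not overfull, let $\beta$ witness $\top Ry$, where $y=\theta(\mathbf V)$. Let $K_i$ consist of the faithful moves with $w>\beta(i)$. For every $u\in2^m$ and $j=j(p)$ we have
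$$u|j\preceq_{(1,\dots,1)}\top|j\preceq_{\beta|j}y|j.$$
By (N2) and (N1), $u\in L(p)$. ∎

Let $\Lambda(\mathbf V)$ be the set of $z\in2^\omega$ for which some infinite sequence $q$ of moves satisfies $z|m\in L(q|m)$ for all $m\ge1$.

**Lemma 4.3.** *We have $\theta(\mathbf V)\in\Lambda(\mathbf V)$, and $z\,R\,\theta(\mathbf V)$ for every $z\in\Lambda(\mathbf V)$.*

*Proof.* For overfull frames this follows from Lemma 4.2 and the choice of $\top$. Suppose that $\mathbf V$ is not overfull, and put $x=\theta(\mathbf V)$. Any sequence of faithful moves shows that $x\in\Lambda(\mathbf V)$, by reflexivity.

Let $q=(a_i^0,a_i^1,w_i)_{i\in\omega}$ show that $z\in\Lambda(\mathbf V)$. Each $w_i$ is finite, and so is at least one of $a_i^0,a_i^1$. Fix $n$; if $\mathbf V$ is deficient, take $n$ larger than an index at which it is deficient. Choose $m>n$ larger than all finite entries of the first $n$ moves.

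Then $j(q|m)\ge n$, so $z|n\preceq_{w|n}v|n$ for some $v$ admissible for $q|m$. Either $v|n=\bot|n$, or $a_i^{v(i)}$ is infinite for every $i<n$. In the second case $\mathbf V$ is exact and $v|n=x|n$.

One of the two cases occurs for infinitely many $n$. By (N1) and (N3), $zR\bot$ or $zRx$. Since $\bot Rx$, both give $zRx$. ∎

**Lemma 4.4.** *Suppose that $\theta(\mathbf V)\,R\,\theta(\mathbf V')$. Then there is an injection $g$ from the nodes of $\mathbf V$ to those of $\mathbf V'$ that preserves lengths and initial segments, satisfies $L(p)\subseteq L(g(p))$, and omits a node of length $1$ from its range.*

*Proof.* We define $g$ coordinatewise, by specifying an infinite set of permitted images for each move. There are only countably many moves. So at each level we can choose the images injectively and without using every move of $\mathbf V'$.

Put $x=\theta(\mathbf V)$ and $y=\theta(\mathbf V')$. If $\top Ry$, permit the moves in the sets $K_i$ of Lemma 4.2 for $\mathbf V'$.

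Otherwise neither frame is overfull. By (N1), choose $\beta$ witnessing both $xRy$ and $\bot Ry$. If $\mathbf V$ is deficient, fix an index $i_1$ at which it is deficient and arrange that $\beta(0)\ge i_1$. As images of a move $(a^0,a^1,w)$ at level $i$, permit the faithful moves of $\mathbf V'$ whose last entry $w'$ is at least $w+\beta(i)$ and at least every finite entry of $(a^0,a^1,w)$.

Let $p$ have length $m$, and put $k=j(g(p))$. For $i<k$ we have $w_i'<m$, so all finite entries of the $i$-th move of $p$ are less than $m$. Since $\mathbf V$ is not overfull, this gives $k\le j(p)$.

Let $u\in L(p)$, as shown by the admissible string $v$. Then $u|k\preceq_{w|k}v|k$. We claim that $v|k\preceq_{\beta|k}y|k$. This is clear if $k=0$ or $v|k=\bot|k$. Otherwise $a_i^{v(i)}$ is infinite for all $i<k$. If $\mathbf V$ is exact, then $v|k=x|k$ and the claim holds. If $\mathbf V$ is deficient, then $k\le i_1\le\beta(0)$ and (N4) applies.

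By (N2) and (N1), $u|k\preceq_{w'|k}y|k$. Since $y|k$ is admissible for $g(p)$, we get $u\in L(g(p))$. ∎

## 5. The first-order theory

### The graphs

For a frame $\mathbf V$, define a coloured graph $H(\mathbf V)$. Its colour classes are:

- the set $P_m$ of nodes of length $m$, for each $m\ge0$;
- the singleton $\{u\}$, for each nonempty binary string $u$;
- the *coordinate class* $V_i^e\sqcup D_i^e$, for each $i,e$, where $D_i^e$ is a countably infinite set of *dummies*.

Number these classes by distinct positive integers, independently of $\mathbf V$. These numbers are the *colours*.

Join each node $p\in P_{m+1}$ to its parent $p|m$, to each label in $L(p)$, to the three entries of its last move, and to all dummies in $D_m^0\cup D_m^1\cup D_m^2$. There are no other edges. The coordinate classes let a first-order theory describe the nodes as tuples. The dummies free embeddings from having to respect that description.

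The graph $H(\mathbf V)$ is connected, and each colour is adjacent to only finitely many colours. Every vertex has infinite degree. For a label $u\in2^m$, this holds because $u$ is joined to every $p\in P_m$ with $w_0\ge m$.

Form an uncoloured graph $\Gamma(\mathbf V)$ as follows.

- Replace each edge between colours $k$ and $l$ by a path of length $2(k+l)$.
- Attach to each vertex of colour $k$ a new cycle of length $2k+1$ through that vertex.
- Attach a pendant path, the *tail*, to each vertex in a coordinate class. In the class of colour $k$, the tail of $n\in\omega$ has length $k+n$. Infinite elements and dummies have infinite tails.

Paths and cycles are always simple. The following facts hold.

- **(G1)** The only odd cycles are the attached ones. So a vertex has colour $k$ exactly when it has degree at least $3$ and lies on a cycle of length $2k+1$.
- **(G2)** Vertices of colours $k,l$ are adjacent in $H(\mathbf V)$ exactly when a path of length $2(k+l)$ joins them. Indeed, a path through a third coloured vertex is longer.
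- **(G3)** All degrees are $1$, $2$ or infinite. Every cycle of length $n$ contains a vertex of colour at most $n$. So does every path of length $n\ge1$ whose two endpoints have degree different from $2$.

Let $T$ be the set of first-order sentences true in $\Gamma(\mathbf V)$ for every frame $\mathbf V$.

### The countable models

A *ray* is a one-way infinite path, and a *line* is a two-way infinite path. A *star* is a union of $\aleph_0$ rays that share only their initial vertex.

**Lemma 5.1.** *Every countable $G\models T$ is isomorphic to a disjoint union $\Gamma(\mathbf V)\sqcup J$, where each component of $J$ is a ray, a line or a star. Isomorphism on $\mathrm{Mod}(T)$ is smooth, and $\theta(\mathbf V)$ is a Borel function of $G$.*

*Proof.* Use the formulas in (G1) and (G2) to define the colours and $H$-adjacency in $G$. Call a vertex in the $(i,e)$ coordinate class a dummy if it is $H$-adjacent to all of $P_{i+1}$. Let $V_i^e$ be the set of non-dummies in that class. Each statement below is expressed by a set of sentences of $T$.

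(a) The colours are disjoint, and $H$-edges occur only between the prescribed pairs of colours. A vertex of colour $k$ lies on a unique cycle of length $2k+1$. It is joined to each $H$-neighbour of colour $l$ by a unique path of length $2(k+l)$. The remaining vertices of these cycles and paths have degree $2$.

(b) These cycles and paths account for all edges at a vertex of colour $k$, except for exactly one edge when $k$ is a coordinate colour. This is first-order because only finitely many colours are adjacent to $k$. Following the exceptional edge never leads to a vertex of degree at least $3$, so this edge starts a tail.

(c) A coordinate class of colour $k$ contains infinitely many dummies, none with a finite tail. No tail in this class is shorter than $k$. For each $n\in\omega$, exactly one vertex in the class has a tail of length $k+n$. We identify that vertex with $n$.

(d) The class $P_0$ and each label class are singletons. Each vertex of $P_{m+1}$ has exactly one $H$-neighbour in each of $P_m,V_m^0,V_m^1,V_m^2$. The resulting map
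$$P_{m+1}\to P_m\times V_m^0\times V_m^1\times V_m^2$$
is a bijection.

(e) Under these identifications, $p\in P_m$ is $H$-adjacent to the label $u\in 2^m$ exactly when $u\in L(p)$. This is first-order because "$u\in L(p)$" is a finite Boolean combination of statements saying that an entry of $p$ equals some $n<m$.

By (c), $\mathbf V=(V_i^e)$ is a frame. By (a)–(e), the component containing $P_0$ is isomorphic to $\Gamma(\mathbf V)$ and contains all coloured vertices.

Statement (G3) is also expressed by sentences of $T$. So every other component is acyclic and has at most one vertex of degree different from $2$, whose degree is $1$ or infinite. Such a component is a ray, a line or a star.

The cardinalities $|V_i^e\setminus\omega|$, together with the numbers of components of the three kinds, determine $G$ up to isomorphism. They are isomorphism invariants described by $\mathcal L_{\omega_1\omega}$-sentences, so they are Borel functions of $G$. They also determine $\theta(\mathbf V)$ in a Borel way. ∎

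**Lemma 5.2.** *The theory $T$ is complete and ω-stable.*

*Proof.* Let $G\models T$ be countable. Call a countable elementary extension of $G$ *ample over $G$* if it has:

- infinitely many new elements in each $V_i^e$ and each $D_i^e$;
- infinitely many new neighbours of the centre of each star component of $G$;
- infinitely many ray, line and star components disjoint from $G$.

Ample extensions exist by compactness. The first two requirements only ask for new elements of infinite definable sets. For the third, fix $n$ and consider three families of vertices: the elements $0$ of the coordinate classes of colour greater than $n$, the ends of their tails, and a farthest vertex on each of their attached cycles. Each family is infinite, with mutual distances greater than $2n$. So each has members at distance greater than $n$ from any given finite set. Members of the first family have infinite degree, and members of the second have degree $1$. Members of the third have only vertices of degree $2$ within distance $n$. Compactness now gives new stars, rays and lines, respectively.

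Any two ample extensions of $G$ are isomorphic over $G$. To see this, note that elementary extensions preserve colours, the maps in (d), finite degrees, and finite or infinite distances. Match the new elements of each $V_i^e$ and $D_i^e$ in the two extensions, fixing the old ones. This induces an isomorphism of the main components that fixes the main component of $G$. The ray and line components of $G$ remain components. Finally, match the new rays of each old star, and the new components of each kind.

Every type over $G$ is realized in some countable $G_1\succcurlyeq G$. An extension ample over $G_1$ is ample over $G$. Hence a single countable ample extension realizes all types over $G$, so there are only countably many of them.

In an ample extension, all the invariants from Lemma 5.1 equal $\aleph_0$. So any two countable models of $T$ have isomorphic elementary extensions. Thus $T$ is complete, and it is ω-stable by the previous paragraph. ∎

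**Lemma 5.3.** *Let $G=\Gamma(\mathbf V)\sqcup J$ and $G'=\Gamma(\mathbf V')\sqcup J'$ be as in Lemma 5.1. Then $G$ embeds in $G'$ if and only if $\theta(\mathbf V)\,R\,\theta(\mathbf V')$.*

*Proof.* Since $J'$ is acyclic, (G1) and (G2) show that an embedding of $G$ into $G'$ preserves colours and sends $H$-edges to $H$-edges. It therefore fixes each label, sends branches of the tree of nodes to branches, and preserves the relation $u\in L(p)$. Hence $\Lambda(\mathbf V)\subseteq\Lambda(\mathbf V')$. Lemma 4.3 gives $\theta(\mathbf V)\,R\,\theta(\mathbf V')$.

Conversely, take $g$ from Lemma 4.4. Extend it by fixing the labels and injecting each coordinate class into the dummies of the same colour. This gives an injective map $H(\mathbf V)\to H(\mathbf V')$ that preserves colours and edges.

Extend this map to $\Gamma(\mathbf V)$. Send subdivided edges and attached cycles to the corresponding ones, and send tails to initial segments of the infinite tails of the dummies. The image is an induced subgraph, because an unused $H$-edge has been replaced by a path whose interior is disjoint from the image.

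It remains to embed $J$. Let $q$ be a node of length $1$ omitted by $g$. The nodes extending $q$, with the subdivided edges between them, form an induced tree in $\Gamma(\mathbf V')$. This tree is disjoint from the image of $\Gamma(\mathbf V)$ and has no edge to it. The subtrees above distinct children of $q$ are disjoint and have no edges between them. Each contains an induced star, and hence an induced ray and line. Embed the components of $J$ in distinct subtrees. ∎

*Proof of Theorem B.* (3) implies (2) because ω-stable theories are small.

(2) implies (1) because a small theory has a prime model and a countable saturated model. These are least and greatest under embeddability, and a classwise Borel isomorphism induces an isomorphism of the quotient orders.

Assume (1). Identify the domain $X$ of $R$ with a Borel subset of $2^\omega$, and take a Borel retraction $\rho:2^\omega\to X$. The pullback of $R$ along $\rho$ has a least and a greatest element. Let $T$ be the theory constructed from this pullback. By Lemmas 5.1 and 5.2, $T$ is complete and ω-stable, and its isomorphism relation is smooth.

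For $G\cong\Gamma(\mathbf V)\sqcup J$ in $\mathrm{Mod}(T)$, put $r(G)=\rho(\theta(\mathbf V))$. By Lemmas 5.1 and 5.3, $r$ is a Borel reduction of embeddability to $R$.

For $x\in X$, let $\mathbf V_x$ be the frame with one infinite element in each $V_i^{x(i)}$ and no other infinite elements. The vertices of all the graphs $\Gamma(\mathbf V_x)$ can be taken from one countable set, with membership and adjacency Borel in $x$. So there is a Borel map $h:X\to\mathrm{Mod}(T)$ with $h(x)\cong\Gamma(\mathbf V_x)$.

Since $\theta(\mathbf V_x)=x$, we have $r\circ h=\mathrm{id}_X$. It follows that $h$ is a reduction and that $h(r(G))$ is bi-embeddable with $G$ for every $G$. This proves (3). ∎
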